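# Lost in the middle without cumulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx, Geshkovski and Rossi identified the $O(1/N)$ correlations of a causal self-attention model and deduced that its retrieval profile is U-shaped. We give a short, self-contained proof. Conditioned on its predecessors, each token satisfies an exact transport equation. One linear stability estimate, orthogonality of martingale differences and Cauchy–Schwarz then give the correlation theorem at its full rate. We also sharpen the error bounds and remove one of the two smallness conditions for the U-shape.

## 1. Results

### The model

Give $\mathbb T=\mathbb R/2\pi\mathbb Z$ its uniform probability measure. Write $\hat g(n)=\langle g,e^{-inx}\rangle$, $\langle n\rangle=(1+n^2)^{1/2}$, and $\|g\|_s^2=\sum_n\langle n\rangle^{2s}|\hat g(n)|^2$ for the $H^s$ norm.

Fix $\beta>0$ and $\lambda\in\mathbb R$. Let $w(x)=e^{\beta\cos x}$ and $F=w'$. The tokens $\theta_1,\dots,\theta_N\in\mathbb T$ evolve by
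$$
\dot\theta_j=\sum_{k<j}\omega_{jk}F(\theta_j-\theta_k),\qquad \theta_j(0)=\xi_j,\qquad \omega_{jk}=\frac{e^{\lambda k/N}}{\sum_{1\le i<j}e^{\lambda i/N}}. \tag{1}
$$
Throughout, positions $\sigma,\sigma_0\in(0,1]$ correspond to the indices
$$j=\lceil N\sigma\rceil,\qquad \ell=\lceil N\sigma_0\rceil .$$
We use the hypothesis of [DGR].

**(H)** The $\xi_j$ are independent, with laws $\nu_j$. For some $f_\circ\in C([0,1];\mathcal P(\mathbb T))$, $\delta>0$ and $C_0,\gamma<\infty$,
$$|\hat\nu_j(n)-\hat f_\circ(\sigma,n)|\le C_0N^{-\delta}\langle n\rangle^\gamma\quad\text{for all }\sigma,n.$$

Fix any $m>\max(\gamma,1)+\frac12$. Then $\|\nu_j-f_\circ(\sigma)\|_{-m}\le CN^{-\delta}$.

To state the limit equations, put
$$
Z(\sigma)=\int_0^\sigma e^{\lambda\tau}d\tau,\qquad \kappa(\sigma,\tau)=\frac{e^{\lambda\tau}}{Z(\sigma)}\mathbf 1_{\tau<\sigma},\qquad Kg(\sigma)=\int_0^\sigma\kappa(\sigma,\tau)\,F*g(\tau)\,d\tau .
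$$
The mean field $f$, autocorrelation $A$ and cross-correlation $B$ are distributions on $\mathbb T$ depending on $(t,\sigma)$. Given a smooth $\varphi$ and a source position $\sigma_0$, they solve
$$
\partial_tf+\partial_x(vf)=0,\qquad v=Kf,\qquad f(0)=f_\circ, \tag{2}
$$
$$
\partial_tA+\partial_x(vA)=0,\qquad A(0)=(\varphi-\langle f_\circ,\varphi\rangle)f_\circ, \tag{3}
$$
$$
\partial_tB+\partial_x\Big(vB+f\big[KB+\kappa(\sigma,\sigma_0)F*A(t,\sigma_0)\big]\Big)=0,\qquad B(0)=0. \tag{4}
$$
Note that $B=0$ for $\sigma\le\sigma_0$. In [DGR], $A$ and $B$ are called $A_\varphi$ and $C_\varphi$. Existence and uniqueness are proved in Section 2. Covariances below are bilinear.

### Statements

**Theorem 1 (correlations).** *Assume (H), and let $0<\zeta<1$ with $\zeta\le\delta$. There is $C$ such that, for all $N$, $t\ge0$, $\sigma,\sigma_0$ and smooth $\varphi,\psi$,*
$$
\big|\operatorname{Cov}(\psi(\theta_j(t)),\varphi(\xi_j))-\langle A(t,\sigma),\psi\rangle\big|\le \frac{Ce^{Ct}}{(N\sigma)^{\zeta}}\|\varphi\|_m\|\psi\|_{m+3},
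$$
*and, if $\ell<j$,*
$$
\big|N\operatorname{Cov}(\psi(\theta_j(t)),\varphi(\xi_\ell))-\langle B(t,\sigma),\psi\rangle\big|\le \frac{Ce^{Ct}}{\sigma_0(N\sigma_0)^{\zeta}}\|\varphi\|_m\|\psi\|_{m+3}.
$$

For a vocabulary size $M\ge2$, the *soft retrieval accuracy* is
$$
\mathscr A_N(t,\sigma_0)=\mathbb E\sum_{k\in\mathbb Z}\exp\Big(-\frac{M^2}{2\pi^2}\big(\theta_N(t)-\xi_\ell-2\pi k\big)^2\Big).
$$
Let $g_a(t,\sigma;\sigma_0)$ be the solution of
$$
\partial_tg_a(\sigma)=a\Big(\kappa(\sigma,\sigma_0)+\int_{\sigma_0}^\sigma\kappa(\sigma,\tau)g_a(\tau)\,d\tau\Big),\qquad g_a|_{t=0}=0, \tag{5}
$$
and set
$$
a_n=n^2\hat w(n),\qquad \chi_n=e^{-\pi^2n^2/(2M^2)},\qquad \mathscr S_t(\sigma_0)=\sum_{n\ge1}\chi_n\,g_{a_n}(t,1;\sigma_0).
$$

**Theorem 2 (lost in the middle).** *Let the $\xi_j$ be independent and uniform. For $0<\zeta<1$ and $\ell<N$,*
$$
\Big|\mathscr A_N(t,\sigma_0)-\frac{\sqrt{\pi/2}}M-\frac{\sqrt{2\pi}}{MN}\mathscr S_t(\sigma_0)\Big|\le \frac{CM^Ce^{Ct}}{(N\sigma_0)^{1+\zeta}}. \tag{6}
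$$
*Suppose also that $\lambda>0$ and*
$$0<t\sup_{n\ge1}a_n\le2(1-e^{-\lambda}). \tag{7}$$
*Then $\mathscr S_t(\sigma_0)\to\infty$ as $\sigma_0\downarrow0$ (primacy), and $\mathscr S_t'(1^-)>0$ (recency). There is $\sigma_*\in(0,1)$ such that $\mathscr S_t'<0$ on $(0,\sigma_*)$ and $\mathscr S_t'>0$ on $(\sigma_*,1)$. In particular, $\sigma_*$ is the unique global minimizer.*

The same tools give the mean-field limit of $\Lambda_N(t)=N^{-1}\sum_k\delta_{(k/N,\theta_k(t))}$.

**Theorem 3 (mean field).**

(i) *For deterministic data, if $\Lambda_N(0)\rightharpoonup f_\circ$ in $\mathcal P((0,1]\times\mathbb T)$, then $\Lambda_N(t)\rightharpoonup f(t)$ for all $t\ge0$.*

(ii) *Under (H), for smooth $\Phi$ on $[0,1]\times\mathbb T$,*
$$
\|\langle\Lambda_N(t)-f(t),\Phi\rangle\|_{L^2(\mathbb P)}\le Ce^{Ct}N^{-\min(\delta,1/2)}\sup_\sigma\|\Phi(\sigma)\|_m+N^{-1}\|\partial_\sigma\Phi\|_\infty .
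$$

### Previous work and what is new

The phenomenon was observed by Liu et al. [L]. For model (1), the best previous results are Theorems 1.1–1.3 of [DGR], and theirs is the only proof I know. It uses:

- the Glauber calculus of [D], including $L^p$ bounds for the inverse Glauber Laplacian;
- first and second Glauber derivatives of the trajectories in all initial coordinates;
- a Poincaré-type inequality for third cumulants;
- Fourier energy estimates and Hardy's inequality;
- a Goursat problem, solved by Laplace transform and Bessel functions.

The proof below needs none of these. Its only sensitivity estimate is that changing the source token $\xi_\ell$ moves later tokens by $O(1/\ell)$. No result is imported from the references.

The statements also improve on [DGR]:

- With $\psi=e^{-inx}$, Theorem 1 gives their Theorem 1.2, with $\sigma^{-\zeta}$ and $\sigma_0^{-1-\zeta}$ in place of $\sigma^{-2}$ and $\sigma_0^{-2}$.
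- Theorem 2 gives their accuracy expansion and their Theorem 1.3, without the additional assumption $t\sup_n a_n\le3-\sqrt3$.

Two details differ from their printed statements, and both are necessary. First, we write $\ell<j$ rather than $\sigma_0<\sigma$. When $\ell=j$, their discrete cross-correlation is zero by definition, while the limit is generally nonzero. Second, the term $N^{-1}\|\partial_\sigma\Phi\|_\infty$ appears in their proof of Theorem 1.1 but not in its statement. The example $\Phi=\cos(2\pi N\sigma)$ shows that it is needed.

Replacing particles by their conditional laws, up to a martingale, is a device used by Wang and Zhao [WZ1, WZ2] for entropy bounds and central limit theorems for sequential diffusions. For such systems see also [DJL]. Varying one initial coordinate is the starting point of [D, DGR]. That the bias of a particle approximation is of second order is also familiar; see [CST]. The new step is to apply the martingale replacement to the *rescaled response to the source token*, and to control its bias and its mean square together. This removes second differences and cumulants without losing the rate.

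## 2. Two lemmas

### Conventions

We write $X\lesssim Y$ or $X=O(Y)$ for a bound by $Ce^{Ct}Y$, with $C$ deterministic and independent of $N,t,\sigma,\sigma_0$. A sequence $(g_k)$ is identified with the step function $g(\tau)=g_{\lceil N\tau\rceil}$.

A *field* is a smooth function of $x\in\mathbb T$. An estimate on the norm $\|u\|$ of a field is asserted in every $C^q$ norm, with constants depending on $q$.

For $s>3/2$, a distribution $g$ and a finite measure $p$, we have the standard bounds
$$
\begin{aligned}
\|F*g\|_{C^q}&\le C\|g\|_{-s}, &\|\partial_x(ug)\|_{-s-1}&\le C\|u\|_{C^{\lceil s\rceil}}\|g\|_{-s},\\
\|\delta_x-\delta_y\|_{-s}&\le C|x-y|, &\|\partial_x(up)\|_{-s}&\le C\|u\|_\infty\|p\|_{TV}.
\end{aligned}\tag{8}
$$
The second line is dual to the embedding $H^s\subset C^1$.

Given an error level $\varepsilon=\varepsilon(\sigma)$ and random fields or distributions $X,Y$, we write
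$$
\boxed{\;X\approx Y\quad\text{if}\quad \|\mathbb E(X-Y)\|+\mathbb E\|X-Y\|^2\lesssim\varepsilon .\;}
$$
Such an error may have size $\sqrt\varepsilon$. But its mean is $O(\varepsilon)$, and by Cauchy–Schwarz so is the mean of a product of two such errors.

### Stability

Every error below solves an equation of the form
$$
\partial_th+\partial_x(Uh+p\,Kh)=r. \tag{L}
$$
All terms depend on $(t,\sigma)$ and may be random. Call $(U,p)$ *admissible* if $U$ is a real field with a uniform deterministic bound in each $C^q$, and $p$ is a measure with $\|p\|_{TV}\le1$. We consider solutions that are bounded in $H^{-s}$ on bounded time intervals, uniformly in $\sigma$ and in the randomness.

**Lemma 4.** *Let $s>3/2$ and $\varepsilon(\sigma)=\varepsilon_0\sigma^{-\eta}$ with $0\le\eta<1$. Let $h$ solve (L) with $(U,p)$ admissible. Write $[X]=(\mathbb E\|X\|^2)^{1/2}$, using the $H^{-s}$ norm for distributions. The following hold with constants independent of $\varepsilon_0$.*

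(a) *If $[h(0)]+[r]\lesssim\varepsilon$, then $[h]+[Kh]\lesssim\varepsilon$.*

(b) *Suppose that $h(0)\approx0$ and $r\approx0$ in $H^{-s}$. Suppose also that $[U-\bar U]^2+[p-\bar p]^2\lesssim\varepsilon$ for a deterministic admissible pair $(\bar U,\bar p)$. Then $h\approx0$ in $H^{-s-1}$, and $Kh\approx0$.*

*Proof.* (a) Let $\Psi$ be the flow of $U$ from time $t'$ to time $t$. Differentiating its ODE and applying Grönwall's lemma bounds $1/\partial_x\Psi$ and each $\partial_x^k\Psi$, $k\geq1$, by $C_ke^{C_k(t-t')}$. Hence $\psi\mapsto\psi\circ\Psi$ has norm at most $Ce^{C(t-t')}$ on $H^s$, by the chain rule for integer $s$ and interpolation otherwise. By duality, push-forward by $\Psi$ obeys the same bound on $H^{-s}$.

Duhamel's formula, (8), the bound $\kappa(\sigma,\tau)\le C/\sigma$ and Minkowski's inequality now give
$$
[h(t,\sigma)]\le Ce^{Ct}[h(0,\sigma)]+C\int_0^te^{C(t-t')}\Big([r(t',\sigma)]+\frac1\sigma\int_0^\sigma[h(t',\tau)]\,d\tau\Big)dt'.
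$$
We have $\sigma^{-1}\int_0^\sigma\varepsilon=\varepsilon(\sigma)/(1-\eta)$. So, for $C$ large, the function $\Gamma(t)=e^{-Ct}\sup_\sigma[h(t,\sigma)]/\varepsilon(\sigma)$ satisfies
$$\Gamma(t)\le C'(1+t)+C'\int_0^t\Gamma .$$
Grönwall's lemma bounds $[h]$, and averaging over $\tau$ bounds $[Kh]$.

(b) Part (a) at level $\sqrt\varepsilon$ gives $[h]^2+[Kh]^2\lesssim\varepsilon$. The mean $\mathbb Eh$ solves (L) with coefficients $(\bar U,\bar p)$ and right-hand side
$$
\mathbb Er-\partial_x\,\mathbb E\big((U-\bar U)h+(p-\bar p)Kh\big).
$$
By (8) and Cauchy–Schwarz, this is $O(\varepsilon)$ in $H^{-s-1}$. Apply (a) to $\mathbb Eh$ in that space. ∎

**Well-posedness.** Picard iteration in Duhamel's formula solves (L) for bounded data, and (a) gives uniqueness. This covers (3) and (4) once $f$ is known.

For (2), let $\mathcal Tg$ be the push-forward of $f_\circ$ by the flow of $Kg$, where $g(t,\sigma)$ is a measurable family of probability measures. The same transport estimate gives
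$$
\sup_\sigma\|(\mathcal Tg-\mathcal Tg')(t)\|_{-s}\le C\int_0^te^{C(t-t')}\sup_\sigma\|(g-g')(t')\|_{-s}\,dt'.
$$
Picard iteration therefore yields a unique fixed point, even if $f_\circ$ is only measurable in $\sigma$. Any weak solution in $\mathcal P((0,1]\times\mathbb T)$ conserves its $\sigma$-marginal and is transported by its own field. It thus agrees almost everywhere with this fixed point.

### Replacing sums by integrals

For $k=\lceil N\tau\rceil<j$ we have
$$
\omega_{jk}\le \frac Cj,\qquad |N\omega_{jk}-\kappa(\sigma,\tau)|\le\frac C{N\sigma^2}. \tag{9}
$$
Indeed, $e^{\lambda k/N}$ and $e^{\lambda\tau}$ differ by at most $C/N$. So do $N^{-1}\sum_{i<j}e^{\lambda i/N}$ and $Z(\sigma)$, and both of these are comparable to $\sigma$.

Consequently, if $\|g_k\|_{-m}\lesssim1$ for all $k$, then
$$
\sum_{k<j}\omega_{jk}F*g_k=Kg(\sigma)+O(1/j). \tag{10}
$$
This is trivial for $j=1$. For $j\ge2$, integrate (9) over $\tau\le(j-1)/N$. The remaining interval has length at most $1/N$, and $N\sigma\ge j/2$.

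Now let the $\xi_k$ be independent, and let $\mathbb E_k$ denote integration over $\xi_k$ alone.

**Lemma 5.** *Suppose that each $g_k$ depends only on $\xi_1,\dots,\xi_k$ and that $\|g_k\|_{-m}\lesssim1$. Put $\tilde g_k=\mathbb E_kg_k$. Then*
$$
\sum_{k<j}\omega_{jk}F*g_k\approx K\tilde g(\sigma)\qquad\text{at level }\varepsilon=1/j .
$$

*Proof.* The $g_k-\tilde g_k$ are martingale differences in the Hilbert space $H^{-m}$. Hence $\sum_{k<j}\omega_{jk}(g_k-\tilde g_k)$ has mean zero and mean square $\lesssim\sum_k\omega_{jk}^2\lesssim1/j$. Convolve with $F$ and apply (10) to $\tilde g$. ∎

## 3. Proof of Theorem 1

Normalize $\|\varphi\|_m\le1$. Define
$$
\mu_j=\delta_{\theta_j(t)},\qquad V_j=\sum_{k<j}\omega_{jk}F*\mu_k,\qquad D_kX=\mathbb E_k\Big(X\,\big(\varphi(\xi_k)-\mathbb E\varphi(\xi_k)\big)\Big).
$$
Then $\mathbb E D_kX=\operatorname{Cov}(X,\varphi(\xi_k))$, and (1) says that $\partial_t\mu_j+\partial_x(V_j\mu_j)=0$.

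By causality, **$V_j$ does not depend on $\xi_j$**. Therefore $\rho_j=\mathbb E_j\mu_j$ and $\alpha_j=D_j\mu_j$ satisfy exactly the same equation:
$$
\partial_t\rho+\partial_x(V\rho)=0,\qquad \partial_t\alpha+\partial_x(V\alpha)=0. \tag{11}
$$
The fields $V$ and $v$ are uniformly bounded in every $C^q$, and $\rho_j$ is a probability measure.

### Step 1. The conditional law

Take $\varepsilon=(N\sigma)^{-\zeta}$, which dominates both $1/j$ and $N^{-\delta}$. Lemma 5 gives $V=K\rho+R$ with $R\approx0$. For $h=\rho-f$ we then have $V-v=Kh+R$. Subtracting (2) from (11) gives
$$
\partial_th+\partial_x(Vh+fKh)=-\partial_x(fR). \tag{12}
$$
Both $h(0)$ and the right-hand side are $\approx0$ in $H^{-m}$. Lemma 4(a) at level $\sqrt\varepsilon$ gives $[Kh]^2\lesssim\varepsilon$, and hence $[V-v]^2\lesssim\varepsilon$. So Lemma 4(b) applies with $(\bar U,\bar p)=(v,f)$, and
$$
\rho\approx f\ \text{ in }H^{-m-1},\qquad V\approx v. \tag{13}
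$$

### Step 2. The autocorrelation

Keep the same $\varepsilon$. The difference $h=\alpha-A$ solves
$$
\partial_th+\partial_x(Vh)=-\partial_x\big((V-v)A\big).
$$
The measure $A$ is deterministic and has bounded total variation, since it is a push-forward of $A(0)$. By (13), the right-hand side is therefore $\approx0$ in $H^{-m}$.

Also $\alpha_j(0)=(\varphi-\langle\nu_j,\varphi\rangle)\nu_j$. Since $H^m$ is an algebra, (H) gives $\|h(0)\|_{-m}\le CN^{-\delta}$. Lemma 4(b), with $\bar U=v$ and $p=\bar p=0$, yields
$$
\alpha\approx A\ \text{ in }H^{-m-1}. \tag{14}
$$
As $\langle\mathbb E\alpha_j,\psi\rangle=\operatorname{Cov}(\psi(\theta_j(t)),\varphi(\xi_j))$, this proves the first estimate.

### Step 3. The cross-correlation

Fix $\sigma_0$ with $\ell<N$, and consider $j>\ell$, that is, $\sigma>\ell/N$. We now use the constant level $\varepsilon=(N\sigma_0)^{-\zeta}$. Relations (13) and (14) hold at this level at all positions $\ge\sigma_0$. Any term that is $O(1/\ell)$ is $\approx0$.

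**Changing the source.** Replace $\xi_\ell$ by an arbitrary $\xi'$, and mark the resulting quantities with a prime. Tokens before $\ell$ do not change. Lift later tokens to $\mathbb R$, with equal initial values in the two systems, and put $d=\max_{j>\ell}|\theta_j'-\theta_j|$.

In (1), each term with $k\ne\ell$ changes by at most $C\omega_{jk}d$. The term with $k=\ell$ changes by at most $C/\ell$. Thus $d(t)\le C\int_0^t(d+1/\ell)$, so $d\lesssim1/\ell$. By (8) and (9),
$$
\|\mu_j'-\mu_j\|_{-m}+\|\rho_j'-\rho_j\|_{-m}+\|V_j'-V_j\|\lesssim1/\ell\qquad(j>\ell). \tag{15}
$$

The measure $\pi=(\varphi-\langle\nu_\ell,\varphi\rangle)\nu_\ell$ has mass zero and bounded total variation. Hence $D_\ell X=\int(X'-X)\,\pi(d\xi')$, and expanding the product gives the exact identity
$$
D_\ell(XY)=X\,D_\ell Y+Y\,D_\ell X+\int(X'-X)(Y'-Y)\,\pi(d\xi'). \tag{16}
$$

**The response equation.** Set
$$c_j=N\sigma_0D_\ell\rho_j,\qquad W_j=N\sigma_0D_\ell V_j.$$
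Both vanish for $j\le\ell$. Since $N\sigma_0\le\ell$, (15) gives $\|c_j\|_{-m}\lesssim1$. Apply $N\sigma_0D_\ell$ to the equation for $\rho$. By (15) and (16),
$$
\partial_tc+\partial_x(Vc+\rho W)=O(1/\ell)\ \text{ in }H^{-m-1},\qquad c(0)=0. \tag{17}
$$
By (4), the intended limit $\bar c=\sigma_0B$ solves
$$
\partial_t\bar c+\partial_x(v\bar c+f\bar W)=0,\qquad \bar W=K\bar c+\sigma_0\kappa(\sigma,\sigma_0)F*A(t,\sigma_0). \tag{18}
$$
Since $\sigma_0\kappa(\sigma,\sigma_0)\le C$, Lemma 4(a) at level $1$ gives $\|\bar c\|_{-m}+\|\bar W\|\lesssim1$.

**Comparing the fields.** We have $D_\ell\mu_k=0$ for $k<\ell$, and $D_\ell\mu_\ell=\alpha_\ell$. Therefore
$$
W_j=N\sigma_0\omega_{j\ell}\,F*\alpha_\ell+\sum_{k<j}\omega_{jk}F*g_k,\qquad g_k=\mathbf 1_{k>\ell}\,N\sigma_0D_\ell\mu_k .
$$
By (9), $N\sigma_0\omega_{j\ell}=\sigma_0\kappa(\sigma,\sigma_0)+O(1/\ell)$. So by (14), the first term is $\approx\sigma_0\kappa(\sigma,\sigma_0)F*A(t,\sigma_0)$.

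By (15), $\|g_k\|_{-m}\lesssim1$. Moreover $\mathbb E_kg_k=c_k$, because $\mathbb E_k$ and $D_\ell$ commute for $k>\ell$. So by Lemma 5, the sum is $\approx Kc$.

Put $h=(c-\bar c)\mathbf 1_{\sigma>\ell/N}$. The interval $(\sigma_0,\ell/N]$ has length at most $1/N$, so it contributes $O(1/\ell)$ to $K\bar c(\sigma)$. We conclude that
$$
W-\bar W=Kh+R,\qquad R\approx0 .
$$

**Conclusion.** Subtracting (18) from (17) gives $h(0)=0$ and
$$
\partial_th+\partial_x(Vh+\rho Kh)=-\partial_x\Big((V-v)\bar c+(\rho-f)\bar W+\rho R\Big)+O(1/\ell).
$$
The right-hand side is $\approx0$ in $H^{-m-2}$. For its first two terms this follows from (13), because $\bar c$ and $\bar W$ are deterministic and $O(1)$. For the third, the mean square is controlled because $\rho$ is a probability measure. Its mean is controlled by Cauchy–Schwarz, since
$$
\mathbb E(\rho R)=f\,\mathbb ER+\mathbb E\big((\rho-f)R\big).
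$$
For $\sigma\le\ell/N$ we have $h=Kh=0$, so (L) holds there with $(U,p,r)=(v,f,0)$.

Lemma 4(b), with $\eta=0$ and $(\bar U,\bar p)=(v,f)$, now gives
$$
\|\mathbb Ec_j-\sigma_0B(t,\sigma)\|_{-m-3}\lesssim(N\sigma_0)^{-\zeta}\qquad(j>\ell).
$$
Finally, $\langle\mathbb Ec_j,\psi\rangle=N\sigma_0\operatorname{Cov}(\psi(\theta_j(t)),\varphi(\xi_\ell))$. Divide by $\sigma_0$. ∎

## 4. Proof of Theorem 2

**The expansion.** For uniform data, (H) holds with $\gamma=0$ and every $\delta$. We have $f=1$ and $v=0$. Take $\varphi=e^{inx}$ with $n\ne0$, so that $A=e^{inx}$. Since $-\partial_xF*e^{inx}=a_ne^{inx}$, the solution of (4) is $B=g_{a_n}e^{inx}$. Theorem 1 with $\psi=e^{-inx}$ gives
$$
N\,\mathbb Ee^{-in(\theta_N(t)-\xi_\ell)}=g_{a_n}(t,1;\sigma_0)+O\big(\langle n\rangle^{2m+3}\sigma_0^{-1}(N\sigma_0)^{-\zeta}\big).
$$
By Poisson summation,
$$\mathscr A_N=\frac{\sqrt{\pi/2}}M\sum_{n\in\mathbb Z}\chi_n\,\mathbb Ee^{-in(\theta_N(t)-\xi_\ell)}.$$
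Summing over $n$ and using $a_{-n}=a_n$ proves (6).

**The profile.** Put $y(\sigma)=\log(Z(\sigma)/Z(\sigma_0))$. For $\sigma_0<\tau<\sigma$,
$$\kappa(\sigma,\tau)\kappa(\tau,\sigma_0)=\kappa(\sigma,\sigma_0)\,y'(\tau).$$
So the bounded integral operator in (5) sends $\kappa(\cdot,\sigma_0)y^k/k!$ to $\kappa(\cdot,\sigma_0)y^{k+1}/(k+1)!$. Iterating (5) gives
$$
g_a=\kappa(\sigma,\sigma_0)\sum_{k\ge0}\frac{(at)^{k+1}}{(k+1)!}\,\frac{y^k}{k!}.
$$
This is the Bessel formula of [DGR] in series form. For $\lambda=0$ the iterates are the classical iterated Cesàro kernels, also used in [C, WZ2].

Now set $\sigma=1$ and assume $\lambda>0$ and (7). The map $\sigma_0\mapsto y$ sends $(0,1]$ onto $[0,\infty)$ and has negative derivative. With $b=1/(e^\lambda-1)$ we have $\kappa(1,\sigma_0)=\lambda(b+e^{-y})$. Writing $z_n=ta_n$, we obtain
$$
\mathscr S_t=\lambda(b+e^{-y})P(y),\qquad P(y)=\sum_{k\ge0}p_k\frac{y^k}{k!},\qquad p_k=\sum_{n\ge1}\chi_n\frac{z_n^{k+1}}{(k+1)!}.
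$$
Expanding $w=\exp(\beta e^{ix}/2)\exp(\beta e^{-ix}/2)$ shows that $\hat w(n)>0$. Hence $0<z_n<2$, every $p_k$ is positive, and $P$ is entire. Primacy follows from $\mathscr S_t\ge\lambda bp_1y$.

**One sign change.** We have $d\mathscr S_t/dy=\lambda e^{-y}G(y)$, where
$$
G=(1+be^y)P'-P=\sum_{k\ge0}d_k\frac{y^k}{k!},\qquad d_k=b\sum_{i=0}^k\binom kip_{i+1}+p_{k+1}-p_k .
$$
By (7), and because $z_n\to0$,
$$
d_0=\sum_{n\ge1}\chi_nz_n\Big(\frac{z_n}{2(1-e^{-\lambda})}-1\Big)<0 .
$$
This proves recency. Next, Pascal's rule gives
$$
d_{k+1}-d_k\ge bp_2+\sum_{n\ge1}\chi_n\frac{z_n^{k+1}}{(k+1)!}\Big(1-\frac{2z_n}{k+2}+\frac{z_n^2}{(k+2)(k+3)}\Big).
$$
Since $z_n<2$, the bracket is positive for $k\ge2$. For $k=1$ it equals $(2-z_n)(6-z_n)/12$, which is also positive. So $d_1<d_2<\cdots$ and $d_k\to\infty$.

Let $k_0\ge1$ be the first index with $d_{k_0}>0$. We argue as in Descartes' rule of signs. Every term of
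$$y^{-k_0}G(y)=\sum_{k\ge0} \frac{d_k}{k!}\,y^{k-k_0}$$
is nondecreasing on $(0,\infty)$. Since $d_0<0<d_{k_0+1}$, the sum increases strictly from $-\infty$ to $+\infty$. Thus $G$ has exactly one positive zero, where it passes from negative to positive. Returning to the variable $\sigma_0$ completes the proof. ∎

## 5. Proof of Theorem 3

**(ii)** Apply Lemma 4(a) to (12) with $s=m$, at level $N^{-\min(\delta,1/2)}\sigma^{-1/2}$. This level dominates both $N^{-\delta}$ and $j^{-1/2}$, so
$$[\rho-f]\lesssim N^{-\min(\delta,1/2)}\sigma^{-1/2}.$$
Up to an error of at most $N^{-1}\|\partial_\sigma\Phi\|_\infty$, the quantity $\langle\Lambda_N-f,\Phi\rangle$ equals
$$
\frac1N\sum_k\langle\mu_k-\rho_k,\Phi(k/N)\rangle+\int_0^1\langle\rho(\sigma)-f(\sigma),\Phi(\sigma)\rangle\,d\sigma .
$$
The first term is a sum of martingale differences, with $L^2$ norm at most $2N^{-1/2}\|\Phi\|_\infty$. The second has the required bound because $\sigma^{-1/2}$ is integrable.

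**(i)** Take $m=2$. The first marginal of $f_\circ$ is Lebesgue measure, so (2) is well posed. The measures $\Lambda_N(t)$ and $d\sigma\,\mu(t,\sigma)$ have the same weak limits, since they differ by displacements of at most $1/N$ in $\sigma$.

Let $\bar\mu$ be the push-forward of $\mu(0)$ by the flow of $v$. This flow is continuous in $(\sigma,x)\in(0,1]\times\mathbb T$, so $d\sigma\,\bar\mu(t,\sigma)\rightharpoonup f(t)$. Hence $K(\bar\mu-f)\to0$ pointwise, because the kernel is discontinuous only on the null set $\{\tau=\sigma\}$.

The functions $K(\bar\mu-f)$ are uniformly bounded, and they are equicontinuous in $(t,\sigma,x)$ away from $\sigma=0$. Together with (10), this shows that $R=(V-K\mu)+K(\bar\mu-f)$ satisfies
$$
\sup_{t\le T}\sup_\sigma\sigma^{1/2}\|R(t,\sigma)\|_\infty\to0\qquad\text{for every }T.
$$
The difference $h=\mu-\bar\mu$ solves (L) with $U=V$, $p=\bar\mu$, $r=-\partial_x(\bar\mu R)$ and $h(0)=0$. Lemma 4(a), applied on $[0,T]$ with $\eta=1/2$, gives $\int_0^1\|h(t,\sigma)\|_{-2}\,d\sigma\to0$. Therefore $\Lambda_N(t)\rightharpoonup f(t)$. ∎
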